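# The Grothendieck–Serre question over valuation rings for arbitrary smooth groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a smooth algebraic group over an arbitrary field $k$. We prove that generically trivial $G$-torsors are trivial over every geometrically regular valuation ring containing $k$, and more generally over every such semilocal Prüfer domain. This is the statement predicted by local uniformisation together with the theorem of Bouthier–Česnavičius–Scavia on smooth varieties; it was known for reductive groups. The main ingredient is an Iwasawa decomposition for torsors, valid for valuations of any rank. It also shows that a torsor with a rational place has a rational point.

## Introduction

Grothendieck and Serre asked whether a generically trivial torsor under a smooth algebraic group, over a smooth variety, is Zariski locally trivial. Following Colliot-Thélène–Ojanguren [CTO], Raghunathan [Rag] and others, the question was answered over all base fields by Bouthier–Česnavičius–Scavia [BCS]. Resolution of singularities would carry their theorem over to valuation rings. For reductive groups Guo [Guo] has proved this consequence unconditionally, and here we do so for all smooth groups.

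Fix a field $k$ and a smooth algebraic group $G$ over it, not necessarily affine or connected. Recall that a domain is *Prüfer* if its local rings are valuation rings.

**Definition 0.1.** A Prüfer domain $R$ containing $k$ is *geometrically regular* if $R_{\mathfrak m}\otimes_kk'$ is a valuation ring for every maximal ideal $\mathfrak m$ and every finite purely inseparable extension $k'/k$.

The condition holds whenever the residue fields of $R$ are separable over $k$, and for Noetherian $R$ it is the usual one. It is necessary for a valuation ring to be a filtered colimit of smooth $k$-algebras. Its sufficiency is an open form of local uniformisation, which we neither use nor prove.

**Theorem 0.2** (Thm. 3.2). *Let $R$ be a geometrically regular semilocal Prüfer domain over $k$, with fraction field $K$. Every $G$-torsor over $R$ which has a $K$-point is trivial.*

Geometric regularity cannot be omitted, even for discrete valuation rings (Example 3.7).

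**Remark 0.3** (Earlier work). The Noetherian case of Theorem 0.2 is contained in [BCS]. For reductive groups, not necessarily constant, the theorem is due to Guo [Guo] over valuation rings and to Guo–Liu [GL] in the semilocal case. When $k$ is perfect, the general case reduces to the reductive one by Chevalley's structure theorem.

What is new is therefore the case of imperfect $k$, where wound unipotent groups, pseudo-reductive groups and pseudo-abelian varieties appear. Temkin's inseparable local uniformisation [Tem] does not reach it, since a torsor may become trivial after an inseparable extension.

Sections 1 and 2 treat valuation rings having a *coefficient field*, that is, a subfield mapping isomorphically to the residue field. There we prove much more. A group is *split solvable* if it is an iterated extension of copies of $\mathbb G_a$ and $\mathbb G_m$.

**Theorem 0.4** (Iwasawa decomposition: Thm. 2.1). *Let $V$ be a valuation ring with coefficient field $k$ and fraction field $K$, and let $X$ be a $G$-torsor over $V$. Every $x\in X(K)$ lies in $X(V)\cdot S(K)$ for some split solvable $k$-subgroup $S\subseteq G$.*

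Reducing a point of $X(V)$ modulo the maximal ideal gives the first assertion of the following corollary; in the second, $S$ must be trivial.

**Corollary 0.5.** *Let $V$ be as in Theorem 0.4 and let $X$ be a $G$-torsor over $k$. If $X(K)\neq\emptyset$, then $X(k)\neq\emptyset$. If $G$ contains neither $\mathbb G_a$ nor $\mathbb G_m$, then $X(K)=X(V)$.*

**Remark 0.6** (Rational places). It is unknown whether a function field with a $k$-rational place always has a model with a smooth $k$-point; this is the hypothesis (NLU) discussed in [Dit]. Corollary 0.5 establishes it for function fields of torsors.

For $V=k[[t]]$ and affine $G$, the corollary is due to Florence–Gille and Gabber [FG], and Cartan and Iwasawa decompositions for quasi-reductive groups appear in [BCS]. Proposition 2.2(i) below extends the pseudo-completeness theorem of [CGP, App. C] beyond discrete valuations. Gabber has announced related compactification theorems [Gab], on which we do not rely.

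Section 3 removes the coefficient field. As in [Guo], we argue by approximation and induction on the rank. The approximation statement which this requires is deduced from the theorem of [BCS], applied to a dilatation of affine space. We finish with a consequence for singular varieties.

**Corollary 0.7** (§3.4). *Let $X$ be a generically trivial $G$-torsor over an integral $k$-variety $Y$. There is a blow-up $Y'\to Y$ along a non-zero ideal such that $X$ is trivial near every point of $Y'$ whose residue field is separable over $k$.*

### Notation

An algebraic group is a group scheme of finite type over a field. Torsors are right fppf torsors. They, and their quotients by closed subgroups, are separated algebraic spaces of finite presentation.

For a valuation ring $V$ we write $K$, $\mathfrak m$, $\kappa$ and $v:K^\times\to\Gamma$ for its fraction field, maximal ideal, residue field and valuation. Its henselisation and strict henselisation are valuation rings with the same value group. If $k\subseteq V$, we call $V$ *separable* over $k$ when $\kappa/k$ is separable.

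A $K$-point of a separated algebraic space over $V$ is *integral* if it extends to a $V$-point. By flat descent this may be checked after any extension of valuation rings. If $x\in X(K)$ has integral image in $X/H$, then $x$ is a $K$-point of an $H$-torsor over $V$, namely the corresponding fibre of $X\to X/H$.

## 1. Bounded groups

We first dispose of the groups which contribute nothing to the Iwasawa decomposition.

**Definition 1.1.** An algebraic $k$-group $H$ is *bounded* if, for every valuation ring $V$ separable over $k$, every $K$-point of every $H$-torsor over $V$ is integral.

Extensions of bounded groups are bounded, by the last remark of the Notation. So are closed subgroups, since a torsor is closed in the torsor which it induces. Finite groups are bounded because $V$ is integrally closed.

If $H$ is smooth, then its torsors are trivial over the strict henselisation. In that case it suffices to prove $H(K)=H(V)$ after replacing $k$ by its separable closure. In particular, abelian varieties are bounded.

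### 1.1 Lemmas on separable valuation rings

**Lemma 1.2.** *Let $V\supseteq k$ be a valuation ring and $A$ a $k$-algebra such that $\kappa\otimes_kA$ is a domain. Let $V_A$ be the localisation of $V\otimes_kA$ at $\mathfrak m\otimes_kA$.*

*(i) $V_A$ is a valuation ring with value group $\Gamma$ and residue field $\operatorname{Frac}(\kappa\otimes_kA)$. If $A$ is an algebraic field extension of $k$, then $V_A=V\otimes_kA$.*

*(ii) If $k$ is separably closed and $A$ is smooth, then every finitely generated $V$-subalgebra of $V_A$ admits a $V$-algebra map to $V$.*

*Proof.* (i) Expand a non-zero element of $V\otimes_kA$ in a $k$-basis of $A$ and factor out a coefficient of least value. The remaining factor has non-zero residue, so it is a unit of $V_A$. This proves the first assertion. In the algebraic case $V\otimes_kA$ is integral over $V$ and $\kappa\otimes_kA$ is a field, so $V\otimes_kA$ is already local.

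(ii) The subalgebra lies in $(V\otimes_kA)[1/h]$ for some $h$ with non-zero residue. The $k$-points of $\operatorname{Spec}A$ are dense, so the value of $h$ at one of them is a unit of $V$. Evaluate at that point. ∎

**Lemma 1.3** (Leading terms). *Assume that $k$ is separably closed. Let $V$ be separable over $k$ and let $k'/k$ be finite. Give variables $X_1,\dots,X_n$ positive integer weights $d_i$, and write $F^{\rm top}$ for the homogeneous part of highest weight of a polynomial $F$.*

*If $a\in K^n\setminus V^n$, then there is a non-zero $c\in k^n$ such that $F^{\rm top}(c)=0$ for every non-constant $F\in k'[X_1,\dots,X_n]$ with $F(a)\in V\otimes_kk'$.*

*Proof.* Put $\delta=\min_iv(a_i)/d_i\in\Gamma\otimes\mathbb Q$, so that $\delta<0$, and let $I$ be the set of indices attaining the minimum. The $v(a_i)$ for $i\in I$ generate a free abelian group, over which $v$ has a multiplicative section $\sigma$. Let $c_i\in\kappa^\times$ be the residue of $a_i/\sigma(v(a_i))$ for $i\in I$, and let $c_i=0$ otherwise.

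Suppose that $F$ has weight $d>0$. Each monomial of $F$ has value at least $d\delta$ at $a$. Equality holds exactly for the monomials of weight $d$ involving only variables indexed by $I$. If there are none, then $F^{\rm top}(c)=0$ trivially. Otherwise we divide $F(a)$ by $\sigma(d\delta)$ and reduce in the valuation ring $V\otimes_kk'$ of Lemma 1.2. Since $v(F(a))\ge0>d\delta$, we obtain $F^{\rm top}(c)=0$ in $\kappa\otimes_kk'$.

Expanded in a basis of $k'/k$, these equations define a closed subscheme of $\mathbb A^n_k\setminus\{0\}$. It has a point in the separable extension $\kappa$. That point factors through a smooth $k$-subalgebra of $\kappa$, so the subscheme has a $k$-point. ∎

### 1.2 Wound groups and pseudo-abelian varieties

A smooth connected unipotent group $U$ is *wound* if every morphism $\mathbb A^1_k\to U$ is constant. This property is unaffected by separable extension of $k$ [CGP, B.3.2].

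**Proposition 1.4.** *Wound groups are bounded.*

*Proof.* We may assume that $k$ is separably closed of characteristic $p>0$. By Tits' theory, a wound group is an iterated extension of commutative $p$-torsion wound groups [CGP, B.3.2–B.3.3]. Each of these is the kernel in $\mathbb G_a^n$ of an additive polynomial
$$F=\sum_{i=1}^n\big(b_iX_i^{q_i}+\text{lower powers of }X_i\big)$$
for which $\sum b_iX_i^{q_i}$ has no zero in $k^n\setminus\{0\}$ [CGP, B.1.7, B.1.13].

Give $X_i$ the weight $(\max_jq_j)/q_i$. Then $F^{\rm top}=\sum b_iX_i^{q_i}$, so Lemma 1.3 shows that every zero of $F$ in $K^n$ is integral. ∎

A smooth connected algebraic group is *pseudo-abelian* if it has no non-trivial smooth connected affine normal subgroup.

**Proposition 1.5.** *Pseudo-abelian varieties are bounded.*

*Proof.* A pseudo-abelian variety is commutative [Tot, Thm. 2.1]. It is also an extension of an abelian variety by an affine group scheme, which need not be smooth [BLR, §9.2, Thm. 1]. All smooth subgroups of this affine group are finite. So it is enough to show that a commutative algebraic group $H$ is bounded if all its smooth subgroups are finite.

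By Noetherian induction we may suppose that the proper closed subgroups of $H$ are bounded. We may also suppose that $H$ is not smooth. Choose a finite purely inseparable $k'/k$ such that $(H_{k'})_{\rm red}$ is a smooth subgroup. The quotient $Q=H_{k'}/(H_{k'})_{\rm red}$ is finite and non-trivial. The adjoint homomorphism $H\to\operatorname{Res}_{k'/k}Q$ is therefore non-trivial, and its kernel is bounded. It remains to see that $\operatorname{Res}_{k'/k}Q$ is bounded.

Let $X$ be a torsor under this group over $V$, and let $X'$ be the induced $Q$-torsor over $V'=V\otimes_kk'$. The equivariant map $X\to\operatorname{Res}_{V'/V}X'$ is an isomorphism. Now $V'$ is a valuation ring by Lemma 1.2, and $X'$ is finite over it. Hence
$$X(K)=X'(K\otimes_kk')=X'(V')=X(V).\qquad∎$$

## 2. The Iwasawa decomposition of a torsor

This section is devoted to the following result.

**Theorem 2.1.** *Let $V$ be a valuation ring with coefficient field $k$, let $X$ be a $G$-torsor over $V$, and let $x\in X(K)$. There is a split solvable subgroup $S\subseteq G$ such that the image of $x$ in $X/S$ is integral.*

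Theorem 0.4 follows, because $S$-torsors over a local ring are trivial. We will use the following facts about a smooth connected affine $k$-group $G$.

**(G1)** Let $\mathcal R(G)$ be the largest smooth connected unipotent normal $k$-subgroup of $G$. Its formation commutes with separable field extensions [CGP, 1.1.9]. We call $G$ *quasi-reductive* if $\mathcal R(G)$ is wound. Otherwise $G$ has a non-trivial split unipotent normal subgroup [CGP, B.3.5].

**(G2)** The Cartan subgroups of $G/\mathcal R(G)$ are commutative and contain no non-trivial smooth connected unipotent subgroup [CGP, 1.2.4].

**(G3)** A cocharacter $\lambda$ determines smooth connected subgroups $P_G(\lambda)=Z_G(\lambda)\ltimes U_G(\lambda)$. Here $P_G(\lambda)$ consists of the $g$ for which $\lim_{s\to0}\lambda(s)g\lambda(s)^{-1}$ exists, and $U_G(\lambda)$ of those for which the limit is $1$. The group $U_G(\lambda)$ is split unipotent, and multiplication $U_G(-\lambda)\times P_G(\lambda)\to G$ is an open immersion [CGP, 2.1.8, 2.1.10]. If $G$ is reductive, then $G/P_G(\lambda)$ is projective.

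### 2.1 Quasi-reductive groups over a separably closed field

A cocharacter of a maximal torus $T$ is *regular* if it pairs non-trivially with every non-zero weight of $T$ on $\operatorname{Lie}G$.

**Proposition 2.2.** *Assume that $k$ is separably closed and $G$ is quasi-reductive. Let $\lambda$ be a regular cocharacter of a maximal torus $T$, and let $V$ be separable over $k$. Then*

*(i) $G(K)=G(V)\,P_G(\lambda)(K)$;*

*(ii) $G(K)=G(V)\,T(K)\,G(V)$.*

*Proof.* Write $U^\pm=U_G(\pm\lambda)$ and $C=Z_G(\lambda)=Z_G(T)$. Choose a finite extension $k'/k$ over which the geometric unipotent radical of $G$ is defined. Let $\pi:G_{k'}\to G'$ be the reductive quotient, and put $U'^{\pm}=U_{G'}(\pm\lambda)$.

*Step 1: $C(K)=C(V)T(K)$.* We claim that the unipotent group $C/T$ is wound. A morphism $\mathbb A^1\to C/T$ lifts to $C$, since $T$ is split. After translation we may assume that the lift sends $0$ to $1$.

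Its image in $G/\mathcal R(G)$ generates a smooth connected subgroup of a commutative Cartan subgroup. This subgroup is unipotent, because morphisms from $\mathbb A^1$ to a torus are constant, and so it is trivial by (G2). The lift thus lands in the wound group $\mathcal R(G)$ and is constant.

By Proposition 1.4, every element of $C(K)$ has integral image in $C/T$. That image lifts to $C(V)$, since $T$ is split.

*Step 2: if $u\in U^\pm(k)$ and $\pi(u)=1$, then $u=1$.* The Zariski closure $N$ of $G(k)\cap\ker\pi$ is a smooth unipotent normal subgroup of $G$, so $N^0\subseteq\mathcal R(G)$. The map $s\mapsto\lambda(s)^{\pm1}u\lambda(s)^{\mp1}$ extends to a morphism $\mathbb A^1\to N$ with value $1$ at the origin. It lands in $\mathcal R(G)$, hence is constant.

*Step 3: if $u\in U^\pm(K)$ and $\pi(u)\in U'^\pm(V\otimes_kk')$, then $u$ is integral.* The contracting action of $\pm\lambda$ grades the coordinate rings of $U^\pm$ and $U'^\pm$ non-negatively, with only constants in degree zero. Homogeneous generators of positive degree embed $U^\pm$ in a weighted affine space, sending $1$ to the origin.

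Suppose that $u$ is not integral, and let $c\ne0$ be given by Lemma 1.3. Then $c$ satisfies the homogeneous equations of $U^\pm$. It is also a zero of the pullback of every homogeneous function of positive degree on $U'^\pm$. So $c\in U^\pm(k)$ and $\pi(c)=1$, contradicting Step 2.

*Step 4: generic translation.* Let $g\in G(K)$. Put $V_1=V_A$ with $A=\mathcal O(G\times G)$, and let $K_1$ be its fraction field. This valuation ring is separable over $k$, so Steps 1 and 3 apply to it. Let $a,b\in G(V_1)$ be the two tautological points. Since $agb$ maps to the generic point of $G_K$, we may write
$$agb=u^-cu^+,\qquad u^\pm\in U^\pm(K_1),\quad c\in C(K_1).$$

The point $gb$ is defined over the smaller valued field obtained from the second factor of $G\times G$ alone. Its image in the projective variety $G'/P_{G'}(\lambda)$ is integral, and reduces to a point defined over the function field $L$ of that factor over $\kappa\otimes_kk'$. The reduction of $a$ is the generic point of $G_L$. Therefore the image of $agb$ reduces into the open cell $U'^-$.

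This says that $\pi(u^-)$ is integral, and so $u^-$ is integral by Step 3. The symmetric argument with $P_{G'}(-\lambda)\backslash G'$ shows that $u^+$ is integral.

As $V$ and $V_1$ have the same value group, Step 1 gives $c\in C(V_1)\,t$ for some $t\in T(K)$. Hence $g=h_1th_2$ with $h_1,h_2\in G(V_1)$. Specialising $h_1$ and $h_2$ by Lemma 1.2(ii) proves (ii).

The argument for $u^-$ remains valid with $b$ replaced by $1$. It gives $g\in G(V_1)P_G(\lambda)(K_1)$, and specialising proves (i). ∎

### 2.2 Descent to the coefficient field

*Proof of Theorem 2.1.* We may assume that $V$ is henselian, and we argue by induction on $\dim G$.

Since $G/G^0$ is finite, we may replace $G$ by $G^0$ and $X$ by a $G^0$-torsor containing $x$. The quotient of $G$ by its largest smooth connected affine normal subgroup is pseudo-abelian, so Proposition 1.5 similarly reduces us to affine $G$.

If $G$ has a non-trivial split unipotent normal subgroup $U$, we apply the inductive hypothesis to the $G/U$-torsor $X/U$ and take the preimage of the resulting subgroup. By (G1) we may therefore assume that $G$ is quasi-reductive.

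Let $k_s$ be a separable closure of $k$. Then $V_s=V\otimes_kk_s$ is the strict henselisation of $V$; write $K_s$ for its fraction field. Choose $x_0\in X(V_s)$, write $x=x_0g$, and set
$$\Pi=\operatorname{Im}\Big(G(V_s)\cap g^{-1}G(V_s)g\longrightarrow G(k_s)\Big).$$
The coset $G(V_s)g$ does not depend on $x_0$, so it is Galois stable. The same is then true of $\Pi$. Consequently the Zariski closure of $\Pi$ descends to a smooth $k$-subgroup $P\subseteq G$.

We now compute $P$. By Proposition 2.2(ii) we have $g=h_1th_2$, where $h_i\in G(V_s)$ and $t\in T(K_s)$ for a maximal torus $T\subseteq G_{k_s}$. Embed $G_{k_s}$ in $\mathrm{GL}_n$ so that $T$ acts diagonally, with weights $\chi_1,\dots,\chi_n$.

A finite system of homogeneous linear equations and inequalities over $\mathbb Z$ which is soluble in an ordered abelian group is soluble in $\mathbb Z$. So there is a cocharacter $\mu$ of $T$ such that $\langle\chi_i-\chi_j,\mu\rangle$ has the same sign (positive, zero or negative) as $v(\chi_i(t)/\chi_j(t))$ for all $i,j$.

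Conjugation by $t$ multiplies the $(i,j)$ entry of a matrix by $\chi_i(t)/\chi_j(t)$. Thus if $m$ and $tmt^{-1}$ both lie in $G(V_s)$, the reduction of $m$ lies in $P_G(\mu)$. Conversely, $tmt^{-1}\in G(V_s)$ for all $m\in P_G(\mu)(k_s)$. Writing $\bar h_2$ for the reduction of $h_2$, we conclude that
$$P_{k_s}=\bar h_2^{-1}P_G(\mu)\bar h_2.$$

*Case 1: $P\ne G$.* The group $P_G(\mu)$ contains $P_G(\lambda)$ for a regular $\lambda$: take $\lambda=N\mu+\lambda_0$ with $\lambda_0$ regular and $N\gg0$. Proposition 2.2(i), applied to the conjugate of $\lambda$ by $\bar h_2^{-1}$, gives $g\in G(V_s)P(K_s)$. So $x$ has integral image in $X/P$. Since $\dim P<\dim G$, the inductive hypothesis applies.

*Case 2: $P=G$.* The split unipotent group $U_G(\mu)$ is now normal in $G_{k_s}$, hence trivial. So $\mu$ is central. The weights $\alpha$ of $T$ on $\operatorname{Lie}G$ are among the $\chi_i-\chi_j$, and therefore $v(\alpha(t))=0$ for all of them.

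The cocharacters orthogonal to all these weights are those of the maximal central torus $Z$, which is defined over $k$. Since $\Gamma$ is flat over $\mathbb Z$, the class of $t$ in $T(K_s)/T(V_s)=X_*(T)\otimes\Gamma$ lies in $X_*(Z)\otimes\Gamma$. Hence $G(V_s)g=G(V_s)z$ for some $z\in Z(K_s)$.

The class of $z$ in $X_*(Z)\otimes\Gamma$ is determined by this coset, so it is Galois invariant. By flatness again it lies in $X_*(S)\otimes\Gamma$, where $S$ is the maximal split subtorus of $Z$. Thus $x$ has integral image in $X/S$. ∎

## 3. Generically trivial torsors over Prüfer domains

To pass from henselian rings to general ones, we need a supply of points of $G$ which can be both approximated and lifted. The following variant of $R$-trivial points serves this purpose.

**Definition 3.1.** Let $A$ be a $k$-algebra. An element of $G(A)$ is *elementary* if it has the form $\varphi(y)$, where $U\subseteq\mathbb A^n_k$ is an open neighbourhood of $0$, $\varphi:U\to G$ is a $k$-morphism with $\varphi(0)=1$, and $y\in U(A)$. We write $E(A)$ for the set of elementary points.

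Multiplying and inverting the morphisms $\varphi$ shows that $E(A)$ is a subgroup of $G(A)$, and that $E(A\times B)=E(A)\times E(B)$. If $J$ lies in the Jacobson radical of $A$, then $U(A)\to U(A/J)$ is surjective, and hence so is $E(A)\to E(A/J)$.

We prove Theorem 0.2 in the following stronger form.

**Theorem 3.2.** *Let $R$ be a geometrically regular semilocal Prüfer domain over $k$, with fraction field $K$. For every $G$-torsor $X$ over $R$ we have $X(K)=X(R)\cdot E(K)$.*

### 3.1 Elementary points on smooth varieties

The input from [BCS] is its main theorem: *if $O$ is the semilocal ring of a smooth affine $k$-variety at finitely many points, then every generically trivial $G$-torsor over $O$ is trivial.*

**Lemma 3.3.** *Let $Z$ be a smooth affine $k$-scheme, $f\in\mathcal O(Z)$ and $\gamma\in G(Z[1/f])$. Let $O=\mathcal O_{Z,z}$ be a local ring of $Z$ in which $f\neq0$. Then $\gamma\in G(O)\cdot E(O[1/f])$.*

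*Proof.* Embed $Z$ as a closed subscheme of $\mathbb A^N$ missing the origin, and extend $f$ to a polynomial $F$ with $F(0)=1$. Choose polynomials $y_1,\dots,y_c$ which vanish on $Z$ and generate its ideal near $z$, where $c$ is the codimension at $z$. Set
$$D_0=\{y_i=Fw_i,\ 1\le i\le c\}\subseteq\mathbb A^N\times\mathbb A^c.$$
Then $D_0[1/F]=\mathbb A^N[1/F]$, and $Z$ embeds in $D_0$ by taking $w=0$. The Jacobian criterion shows that $D_0$ is smooth at $z$.

Let $D_1$ be a smooth connected affine neighbourhood of $z$ in $D_0$, lying over the open set on which the $y_i$ cut out $Z$. The closed subscheme $Y=\{y_1=\dots=y_c=0\}$ of $D_1$ contains $\{F=0\}$, and it projects to $Z$. Since $Z$ is smooth, this projection extends to a morphism $r:D'\to Z$, where $D'\to D_1$ is affine, étale, and an isomorphism over $Y$ [St, Tag 07M7].

The function $r^*f-F$ lies in $(y_1,\dots,y_c)$. Hence $r^*f=F\varepsilon$ with $\varepsilon\equiv1$ modulo $(w_1,\dots,w_c)$. Remove the zeros of $\varepsilon$ from $D'$, and remove its zeros on $Y$ from $D_1$. The point $z$ survives, and $r$ now maps $D'[1/F]$ to $Z[1/f]$.

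The smooth quasi-affine variety $D=\mathbb A^N[1/F]\cup D_1$ has the elementary Nisnevich cover formed by $\mathbb A^N[1/F]$ and $D'$. Glue the trivial torsors on these two pieces, with sections $e$ and $e'$ respectively, by the rule $e=e'\cdot r^*\gamma$. The resulting torsor is generically trivial. By [BCS] it has a section $e''$ over an open subset $D^\circ\subseteq D$ containing both $z$ and the origin of $\mathbb A^N$.

On $U=D^\circ\cap\mathbb A^N[1/F]$ write $e=e''\varphi$. Multiplying $e''$ by a constant, we may assume that $\varphi(0)=1$. On the preimage of $D^\circ$ in $D'$ write $e''=e'h$. Then $r^*\gamma=h\varphi$, and pulling this identity back along $\operatorname{Spec}O\to Y\subseteq D'$ proves the lemma. ∎

### 3.2 Henselian and discrete valuation rings

A henselian separable valuation ring need not have a coefficient field. We repair this by a device of Anscombe–Dittmann–Fehm [ADF], recalling the short proof.

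**Lemma 3.4.** *A henselian valuation ring $V$ which is separable over $k$ has an elementary extension $V'$ with a coefficient field $\kappa'\supseteq k$. The extension $\kappa'/k$ is separable.*

*Proof.* Every finite subset of $\kappa$ lies in a smooth $k$-subalgebra, which lifts to $V$ by Hensel's lemma. By compactness, $\kappa$ lifts to a subfield $k_1\supseteq k$ of some elementary extension $V_1$ of $V$. The ring $V_1$ is henselian. It is separable over $k_1$, because elementary field extensions are separable. Repeat the construction with $(V_1,k_1)$, and take the union of the resulting chain. ∎

**Proposition 3.5.** *Let $V$ be either a geometrically regular discrete valuation ring over $k$, or a henselian valuation ring separable over $k$. Then $X(K)=X(V)\cdot E(K)$ for every $G$-torsor $X$ over $V$.*

*Proof.* We may assume that $X(K)\neq\emptyset$.

In the discrete case, $V$ is a filtered colimit of smooth $k$-algebras by Popescu's theorem [St, Tag 07GC], and $K=V[1/f]$ for a uniformiser $f$. Descending $X$ and a $K$-point to a finite stage, we see from [BCS] that $X$ is trivial. Descending an element of $G(K)$ and applying Lemma 3.3 then gives $G(K)=G(V)E(K)$.

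In the henselian case, take $V'$ and $\kappa'$ as in Lemma 3.4, and let $K'$ be the fraction field of $V'$. Theorem 0.4 for $G_{\kappa'}$ shows that $X(V')\neq\emptyset$. As $X$ is of finite presentation and $V'$ is an elementary extension, $X(V)\neq\emptyset$. So we may take $X=G$.

Let $g\in G(K)$. By Theorem 0.4 we have $g\in G(V')s$, where $s$ is a $K'$-point of a split solvable subgroup $S\subseteq G_{\kappa'}$. As a scheme, $S$ is a product of copies of $\mathbb A^1$ and $\mathbb G_m$. Write each coordinate of $s$ as a quotient of elements of $V'$. This gives a monomial $f$, a $\kappa'$-morphism $\gamma:\mathbb A^m[1/f]\to G_{\kappa'}$, and a point $a\in\mathbb A^m(V')$ with $f(a)\ne0$ and $\gamma(a)=s$.

The morphism $\gamma$ is defined over a smooth $k$-subalgebra $B\subseteq\kappa'$. Thus $a$ is a $V'$-point of the smooth $k$-scheme $Z=\mathbb A^m_B$. Lemma 3.3, applied at the image of the closed point, gives $s\in G(V')E(K')$.

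So there are $U$ and $\varphi$ as in Definition 3.1, and $y\in U(K')$, such that $g\varphi(y)^{-1}\in G(V')$. For this fixed $\varphi$, the existence of such a $y$ is a first-order statement about the valued field, with parameters in $K$. It therefore holds for $K$. ∎

### 3.3 Proof of Theorem 3.2

**Lemma 3.6.** *Let $V$ be a geometrically regular valuation ring over $k$.*

*(i) The following rings are geometrically regular: localisations of $V$; the rings $V\cap K_0$ for subfields $k\subseteq K_0\subseteq K$; and the quotients $V/\mathfrak p$ for primes $\mathfrak p\neq\mathfrak m$.*

*(ii) If $V$ has rank one, then it is discrete or separable over $k$.*

*Proof.* Let $k'/k$ be finite and purely inseparable, and put $V'=V\otimes_kk'$.

(i) The case of localisations is clear. The map $(V\cap K_0)\otimes_kk'\to V'$ is faithfully flat, so its source is a domain in which divisibility is total.

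The ideals of $V'/\mathfrak pV'$ are totally ordered, so we need only check that this ring is reduced. A nilpotent element cannot divide a non-zero element of $V/\mathfrak p$, and hence is divisible by all of them. But $V'/\mathfrak pV'$ is free over the domain $V/\mathfrak p$, which is not a field. So the element is zero.

(ii) If $V$ is not discrete, then $\Gamma$ is dense in $\mathbb R$. Every non-unit of $V'$ is then divisible by an element of $\mathfrak m$. Therefore $\kappa\otimes_kk'=V'/\mathfrak mV'$ is a field for every $k'$. ∎

*Proof of Theorem 3.2.* Semilocal Prüfer domains with fraction field $K$ are exactly the finite intersections of valuation rings of $K$, and their local rings are localisations of these valuation rings [Bou, VI §7].

So $R$ is the filtered union of the semilocal Prüfer domains $R\cap K_0$, where $K_0$ runs over the subfields of $K$ finitely generated over $k$. These are geometrically regular by Lemma 3.6(i). They have finite spectrum, since valuations of $K_0/k$ have finite rank. The torsor $X$ and a given point $x\in X(K)$ descend to one of them.

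We may therefore assume that $\operatorname{Spec}R$ is finite and argue by induction on $\dim R$. The statement is trivial for any field. Let $\mathfrak p_1,\dots,\mathfrak p_r$ be the primes of height one, and put
$$W_i=R_{\mathfrak p_i},\qquad L_i=\operatorname{Frac}(R/\mathfrak p_i),\qquad W=\bigcap_iW_i.$$

*Step 1: approximation.* Let $K_i$ be the fraction field of the henselisation $W_i^h$. By Lemma 3.6(ii) and Proposition 3.5, there are $e_i\in E(K_i)$ with $xe_i\in X(W_i^h)$. Since $E$ commutes with finite products, we may write $e_i=\varphi(y_i)$ for a single $\varphi:U\to G$.

The subgroup $G(W_i^h)$ is open in $G(K_i)$. So $x\varphi(y)$ remains integral for all $y$ close to $y_i$. The $W_i$ are distinct valuation rings of rank one, so $K$ is dense in $\prod_iK_i$. Choosing $y\in U(K)$ close to every $y_i$ and replacing $x$ by $x\varphi(y)$, we may assume that $x\in X(W_i)$ for all $i$.

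*Step 2: lifting.* Let $x_i\in X(L_i)$ be the reduction of $x$. The ring $R/\mathfrak p_i$ has smaller dimension, and by Lemma 3.6(i) it is a field or geometrically regular. So there are $\bar e_i\in E(L_i)$ with $x_i\bar e_i\in X(R/\mathfrak p_i)$.

The quotient of $W$ by its Jacobson radical is $\prod_iL_i$. Hence $(\bar e_i)_i$ lifts to some $e\in E(W)$. Replacing $x$ by $xe$, we may assume in addition that $x_i\in X(R/\mathfrak p_i)$ for all $i$.

*Step 3: integrality.* Let $\mathfrak q$ be a maximal ideal of $R$. It contains some $\mathfrak p_i$, and the valuation ring $V=R_{\mathfrak q}$ equals $W_i\times_{L_i}(V/\mathfrak p_iV)$.

To check that $x$ is integral over $V$, we may pass to the strict henselisation, which has the analogous description and over which $X$ is a scheme. Choose an affine open of $X$ containing the closed point of $x_i$. Both $x_i$ and the $W_i$-point $x$ factor through it, and together they define a $V$-point.

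Finally, the schemes $\operatorname{Spec}R_{\mathfrak q}$ form an open cover of the finite space $\operatorname{Spec}R$. Hence $x\in X(R)$. ∎

### 3.4 Singular varieties, and necessity of the hypothesis

*Proof of Corollary 0.7.* For a blow-up $Y'$ of $Y$, let $B(Y')$ be the set of points with separable residue field near which $X$ is not trivial.

We claim that $B(Y')$ is closed in the constructible topology. Local triviality is an open condition. If $y$ has inseparable residue field, then on a dense open subset of its closure there is a relation $\sum t_if_i^p=0$, with $f_1$ invertible and with $t_i\in k$ linearly independent over $k^p$. Every point of that subset has inseparable residue field, which proves the claim.

The sets $B(Y')$ thus form a cofiltered system of compact Hausdorff spaces. If none were empty, their limit would contain a point of the Riemann–Zariski space of $Y$. The corresponding valuation ring is the union of the local rings at its images, so it is separable over $k$. By Lemma 1.2 and Theorem 0.2, $X$ is trivial over it. But then $X$ is trivial over one of those local rings, a contradiction. ∎

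**Example 3.7.** Let $p\geq3$ and $k=\mathbb F_p(t,u)$. The curve
$$X:\quad y^p-y-tz^p=u$$
is a torsor under the smooth group $y^p-y=tz^p$.

We have $X(k)=\emptyset$. Indeed, consider the valuation of $k/\mathbb F_p(t)$ with $v(u)=-1$. The left side has value either non-negative or divisible by $p$, since $t$ is not a $p$-th power in the residue field.

The projective closure $C$ of $X$ has one further point $\infty$, which is regular but not smooth. Let $V=\mathcal O_{C,\infty}$. Then $X$ has a tautological point over the fraction field of $V$.

A $V$-point of $X$ would define a morphism $C\to C$ sending $\infty$ into $X$. This morphism is non-constant because $X(k)=\emptyset$, so it is flat and surjective. The preimage of $\infty$ would then consist of smooth points, forcing $\infty$ to be smooth. Hence $X_V$ is generically trivial but not trivial.

## References

[ADF] S. Anscombe, P. Dittmann, A. Fehm, *Axiomatizing the existential theory of $\mathbb F_q((t))$*, Algebra Number Theory 17 (2023).

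[BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.

[Bou] N. Bourbaki, *Commutative Algebra*, Chapters 1–7.

[BCS] A. Bouthier, K. Česnavičius, F. Scavia, *Generically trivial torsors under constant groups*, arXiv:2505.00505.

[CTO] J.-L. Colliot-Thélène, M. Ojanguren, *Espaces principaux homogènes localement triviaux*, Publ. Math. IHÉS 75 (1992).

[CGP] B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive Groups*, 2nd ed., Cambridge University Press, 2015.

[Dit] P. Dittmann, *Existential theories of henselian valued fields under a formal smoothness assumption*, arXiv:2602.20736.

[FG] M. Florence, P. Gille, *Residues on affine Grassmannians*, J. reine angew. Math. 776 (2021).

[Gab] O. Gabber, *On pseudo-reductive groups and compactification theorems*, Oberwolfach Rep. 9 (2012).

[Guo] N. Guo, *The Grothendieck–Serre conjecture over valuation rings*, Compos. Math. 160 (2024).

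[GL] N. Guo, F. Liu, *Grothendieck–Serre for constant reductive group schemes*, arXiv:2301.12460.

[Rag] M. S. Raghunathan, *Principal bundles admitting a rational section*, Invent. Math. 116 (1994).

[St] The Stacks Project.

[Tem] M. Temkin, *Inseparable local uniformization*, J. Algebra 373 (2013).

[Tot] B. Totaro, *Pseudo-abelian varieties*, Ann. Sci. Éc. Norm. Supér. 46 (2013).
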